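\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}


\begin{document}

\title[A Short Proof of MHD Stability]{A Short Proof of Sobolev Stability
for the 2D MHD Equations in the Non-Resistive Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Knobel's stability theorem for Couette flow in a
constant magnetic field, for the 2D magnetohydrodynamics (MHD) equations
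with resistivity $\kappa$ and viscosity $\nu\ge\kappa>0$. With
$L=\max(1,\nu\kappa^{-1/3})$, perturbations of size $c_0L^{-1}\kappa^{1/2}$
in $H^N$ are amplified by at most a constant times $L$ and undergo enhanced
dissipation. The proof consists of Gronwall's lemma at one frequency,
H\"older's inequality at one triple of frequencies, and the contraction
principle. It needs no commutator estimate, frequency decomposition or
bootstrap, and it covers every $N>1$ and every nonzero horizontal
background field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An incompressible conducting fluid on $\T\times\R$ with velocity $V$,
magnetic field $B$ and pressure $\Pi$ obeys the MHD equations
\begin{align}\label{eq:MHD}
\begin{split}
 \p_tV+V\cdot\nabla V+\nabla\Pi&=\nu\Delta V+B\cdot\nabla B,\\
 \p_tB+V\cdot\nabla B&=\kappa\Delta B+B\cdot\nabla V,\\
 \nabla\cdot V=\nabla\cdot B&=0.
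\end{split}
\end{align}
We study perturbations of the steady state
\[
 V_s=ye_1,\qquad B_s=\alpha e_1,\qquad \alpha\ne0,
\]
when the resistivity $\kappa$ does not exceed the viscosity $\nu$. The
question is how large a perturbation may be, in terms of $\nu$ and
$\kappa$, and by how much it can grow.

For the 2D Navier--Stokes equations, Couette flow is stable under Sobolev
perturbations of size $\nu^{1/2}$ \cite{BVW18}, and of size $\nu^{1/3}$ at
higher regularity \cite{MZ22}. For the MHD equations, thresholds were
obtained by Liss \cite{Lis20} in three dimensions and by Dolce \cite{Dol23}
in two dimensions with $\kappa^3\lesssim\nu\le\kappa$. The range
$\kappa\le\nu$ was treated by Knobel \cite{Kno24}, who identified the
amplification factor
\[
 L=\max(1,\nu\kappa^{-\frac13}).
\]
For $\alpha>\frac12$, $N\ge5$ and small $\nu$ he proved stability for data
of size $L^{-1}\nu^{1/12}\kappa^{1/2}$ in $H^N$. Wang and Zhang \cite{WZ24}
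removed the factor $\nu^{1/12}$, for $|\alpha|>\frac12$ and initial
vorticity and current in $H^N$ with $N\ge4$. To reach $\kappa\ll\nu^3$, both
proofs use a product of five time-dependent Fourier multipliers, commutator
estimates for them, and a bootstrap with a separate energy for the
$x$-average.

Jin, Ren and Wei have also studied unequal coefficients; we know their work
only through the accounts in \cite{LWZ26,WYZ26}. Larger data are admissible
when $\nu$ and $\kappa$ are comparable, see \cite{Kno25,WYZ26}. In
particular, Wu, Yu and Zhu \cite{WYZ26} reach the size
$\min(\nu,\kappa)^{1/3}$ if $|\alpha|\ge(\nu+\kappa)/(3\sqrt{\nu\kappa})$.
For fixed $\alpha$ this condition excludes the non-resistive limit.

We work in the frame moving with the shear and set
\[
 v(t,x,y)=V(t,x+yt,y)-V_s,\qquad b(t,x,y)=B(t,x+yt,y)-B_s.
\]
With $\nabla_t=(\p_x,\p_y-t\p_x)$, $\Delta_t=\nabla_t\cdot\nabla_t$ and the
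transformed pressure $P$, the system \eqref{eq:MHD} reads
\begin{align}\label{eq:vb}
\begin{split}
 \p_tv+v_2e_1+\nabla_tP&=\nu\Delta_tv+\alpha\p_xb
      +b\cdot\nabla_tb-v\cdot\nabla_tv,\\
 \p_tb-b_2e_1&=\kappa\Delta_tb+\alpha\p_xv
      +b\cdot\nabla_tv-v\cdot\nabla_tb,\\
 \nabla_t\cdot v=\nabla_t\cdot b&=0.
\end{split}
\end{align}
The following is the short form of the result. Theorem \ref{thm:comp} adds
the decay and dissipation estimates.

\begin{thm}\label{thm:simp}
Let $\alpha\neq0$ and $N>1$. There is $c_0=c_0(\alpha,N)>0$ such that the
following holds for all $0<\kappa\le\nu\le1$ and all divergence-free data
with $\|(v,b)_{in}\|_{H^N}=\eps$.
\begin{itemize}
\item If $\nu^3\le\kappa$ and $\eps\le c_0\kappa^{\frac12}$, then the
solution of \eqref{eq:vb} is global and
\[
 \sup_{t\ge0}\|(v,b)(t)\|_{H^N}\lesssim\eps.
\]
\item If $\nu^3\ge\kappa$ and $\eps\le c_0\nu^{-1}\kappa^{\frac56}$, then
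the solution of \eqref{eq:vb} is global and
\[
 \sup_{t\ge0}\|(v,b)(t)\|_{H^N}\lesssim\nu\kappa^{-\frac13}\eps.
\]
\end{itemize}
\end{thm}

The proof treats the whole nonlinearity as a forcing term, in both regimes
at once. It rests on three observations.
\begin{itemize}
\item We take the norms in time before integrating over frequencies. The
energy and the dissipation of a single mode then control its inviscid
damping and enhanced dissipation (Lemma \ref{lem:time}), so no multipliers
are needed to produce these effects.
\item The same two quantities control half an $x$-derivative in $L^2_t$, at
the cost $\kappa^{-1/4}$. In a transport term such as $v_1\p_xb$, the
derivative can therefore be shared between two of the three interacting
modes, at the cost $\kappa^{-1/2}$. This replaces all commutator estimates,
and it applies equally to the $x$-average.
\item A mode is amplified by at most $L$, and also by at most $1$ plus
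$\nu$ times its wave number. Every interaction involves the velocity, whose
dissipation pays for this extra derivative. Hence the quadratic terms lose
only one factor of $L$.
\end{itemize}
We add some comments on the statement and on the origin of the ingredients.
\begin{itemize}
\item Theorems \ref{thm:simp} and \ref{thm:comp} contain Theorems 1.1 and
3.1 of \cite{Kno24}. The size $L^{-1}\kappa^{1/2}$ is that of \cite{WZ24},
and our contribution is the proof. As a by-product, the hypotheses on
$\alpha$ and $N$ are weaker than in these two papers. We make no claim of
optimality.
\item The linear ideas are not new. The symmetric unknowns are those of
\cite{Dol23,Kno24}. The time scale $\nu^{-1}$ and the growth factor $m$
below, with its two upper bounds, come from \cite{Kno24}, which adapts a
weight of \cite{Lis20}. Our change of unknown in Section \ref{sec:lin} is a
truncated scalar version of Knobel's adapted velocity
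$v+\alpha^{-1}\p_x^{-1}b_2e_1$, see \cite{Kno25,WYZ26}.
\item The order of the norms goes back to Chemin and Lerner \cite{CL95},
and the fixed-point scheme to Fujita and Kato \cite{FK64}. For the
Navier--Stokes equations in a channel, Chen, Li, Wei and Zhang
\cite{CLWZ20} close the nonlinear problem by mode-by-mode space-time
estimates, with a norm of the same half-derivative scaling as in
\eqref{eq:half}. No result of the cited papers is used in our proof.
\end{itemize}
The argument has two parts.
\begin{itemize}
\item In Section \ref{sec:lin} we estimate the forced linear system at a
fixed frequency.
\item In Section \ref{sec:nonlin} we bound the quadratic terms and
construct the solution.
\end{itemize}

\subsection*{Notations and Conventions}
We assume $0<\kappa\le\nu\le1$ throughout. The constants $C$ and those in
$\lesssim$ depend only on $\alpha$ and $N$. Time norms are taken over
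$(0,\infty)$, a dot denotes $\p_t$, and $\langle a\rangle=(1+|a|^2)^{1/2}$.
We write $f_=$ for the $x$-average of $f$ and $f_{\neq}=f-f_=$. Frequencies
are denoted by $\zeta=(k,\xi)\in\Z\times\R$, and $\int d\zeta$ stands for
$\sum_k\int d\xi$. The Fourier transform is normalized by
$\widehat{fg}=\hat f*\hat g$, and
$\|f\|_{H^N}=\|\langle\zeta\rangle^N\hat f\|_{L^2_\zeta}$.

\subsection*{The adapted unknowns}
The symbol of $\nabla_t$ is $iK$, where $K=(k,\xi-kt)$. For $k\ne0$ we put
\[
 s=t-\frac\xi k,\qquad n=(n_1,n_2)=\frac{(s,1)}{\langle s\rangle},\qquad
 h=n_1n_2=\frac{s}{1+s^2},
\]
so that $K=k(1,-s)$. For $k=0$ we put $n=e_1$ and $h=0$. In both cases $n$
is a unit vector orthogonal to $K$, and
\begin{equation}\label{eq:n}
 |k|=n_2|K|,\qquad \int_0^\infty n_2^2\,dt\le\pi,\qquad
 |h|\le n_2\le1,\qquad |\dot h|\le n_2^2.
\end{equation}
The divergence conditions say that $\hat v=p_1n$ and $\hat b=p_2n$ with
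scalar functions $p_1,p_2$. We take the scalar product of the Fourier
transform of \eqref{eq:vb} with $n$. Since $n\cdot\dot n=0$, this gives
\begin{align}\label{eq:p}
\begin{split}
 \dot p_1+hp_1-i\alpha kp_2+\nu|K|^2p_1&=F_1,\\
 \dot p_2-hp_2-i\alpha kp_1+\kappa|K|^2p_2&=F_2,
\end{split}
\end{align}
with $F=F[p,p]$, where
\begin{align}\label{eq:F}
\begin{split}
 F_1[p,\tilde p]&=Q(p_2,\tilde p_2)-Q(p_1,\tilde p_1),\\
 F_2[p,\tilde p]&=Q(p_2,\tilde p_1)-Q(p_1,\tilde p_2),\\
 Q(f,g)(t,\zeta)&=i\int(n'\cdot K'')(n\cdot n'')\,
      f(t,\zeta')\,g(t,\zeta'')\,d\zeta'.
\end{split}
\end{align}
Here $\zeta''=\zeta-\zeta'$, and one or two primes on a symbol mean that it
is evaluated at $\zeta'$ or $\zeta''$.

This system is equivalent to \eqref{eq:vb}. Indeed, the component of the
velocity equation along $K$ only determines the pressure. The component of
the magnetic equation along $K$ holds automatically, because
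$K\cdot\p_t\hat b=-\dot K\cdot\hat b=k\hat b_2$ and
$b\cdot\nabla_tv-v\cdot\nabla_tb$ is divergence-free. The fields are real
exactly when $p(t,-\zeta)=\overline{p(t,\zeta)}$, and both \eqref{eq:p} and
\eqref{eq:F} respect this symmetry.

\section{Linear Stability}\label{sec:lin}

In this section $\zeta$ is fixed and $F$ is given, so \eqref{eq:p} is a
linear system of two ordinary differential equations. For measurable
functions of time and $\sigma\in\{\nu,\kappa\}$ we define
\[
 \|f\|_\sigma=\|f\|_{L^\infty_t}+\sigma^{\frac12}\big\||K|f\big\|_{L^2_t},
 \qquad
 \|f\|_\sigma^*=\sup_{\|\phi\|_\sigma\le1}\int_0^\infty|f\phi|\,dt.
\]
Note that $\|f\|_\kappa\le\|f\|_\nu$. Given a constant $\lambda\ge1$, we
define the growth factor $m$ and the weight $A$ by
\begin{equation}\label{eq:A}
 m=\min\big(L,\max(1,\nu s)\big),\qquad
 A=\frac{\lambda e^{\kappa^{1/3}t}}{m}\qquad\text{for }k\ne0,
\end{equation}
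and by $m=A=1$ for $k=0$. The constant $\lambda$ will serve to separate the
sizes of the $x$-average and of the other modes. No estimate depends on it.

\begin{prop}\label{prop:lin}
If $F$ is continuous in time, then every solution of \eqref{eq:p} satisfies
\[
 \|Ap_1\|_\nu+\|Ap_2\|_\kappa\lesssim
 |Ap|(0)+\|AF_1\|_\nu^*+\|AF_2\|_\kappa^*.
\]
\end{prop}

For $F=0$ and $k\ne0$ this gives
$|p(t)|\lesssim Le^{-\kappa^{1/3}t}|p(0)|$. Before the proof we record what
the norm $\|\cdot\|_\sigma$ controls, and explain the choice of $m$.

\subsection*{Integrability in time}

\begin{lemma}\label{lem:time}
At every frequency,
\begin{equation}\label{eq:half}
 \|n_2f\|_{L^2_t}\lesssim\|f\|_\sigma,\qquad
 |k|^{\frac12}\|f\|_{L^2_t}\lesssim\sigma^{-\frac14}\|f\|_\sigma.
\end{equation}
If $k\ne0$, then the function
$\rho_\sigma=2\sigma^{1/3}\one_{\{|s|\le3\sigma^{-1/3}\}}$ satisfies
\begin{equation}\label{eq:rho}
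 2\sigma^{\frac13}\le\tfrac14\sigma|K|^2+\rho_\sigma,\qquad
 \int_0^\infty\rho_\sigma\,dt\le12,
\end{equation}
and
\begin{equation}\label{eq:enh}
 \|f\|_{L^2_t}\lesssim\sigma^{-\frac16}\|f\|_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:n} we have $\|n_2f\|_{L^2_t}\le\sqrt\pi\|f\|_{L^\infty_t}$ and
\[
 |k|\,\|f\|_{L^2_t}^2=\int_0^\infty n_2|f|\cdot|K||f|\,dt
 \le\sqrt\pi\,\sigma^{-\frac12}\|f\|_\sigma^2.
\]
The bound $|K|\ge|s|$ gives \eqref{eq:rho}. Multiplying its first
inequality by $|f|^2$ and integrating gives \eqref{eq:enh}.
\end{proof}

\subsection*{Magnetic coupling and strong viscosity}
This paragraph is only motivation. The coefficient $h\sim1/s$ in
\eqref{eq:p} is not integrable. Replacing $p_1$ by
$p_1+\frac{h}{i\alpha k}p_2$ removes it, but the mismatch between $\nu$ and
$\kappa$ then causes an error with growth rate of order $\nu$. We therefore
remove only the part of $h$ that exceeds $\nu$ in modulus. What is left
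lets $p_2$ grow at the rate $1/s$ from $s=\nu^{-1}$ until resistivity takes
over at $s=\kappa^{-1/3}$. This growth is the factor $m$.

\subsection*{Proof of Proposition \ref{prop:lin}}
\begin{proof}
Let first $k\ne0$, and set
\[
 r=\max(-\nu,\min(h,\nu)),\qquad \gamma=\frac{h-r}{i\alpha k},\qquad
 \chi=\one_{\{|s|\le\nu^{-1}\}}.
\]
The function $\gamma$ is Lipschitz in time, and it vanishes where $\chi=0$
because $|h|\le1/|s|$. By \eqref{eq:n}, for almost every $t$,
\begin{equation}\label{eq:gamma}
 |\gamma|\lesssim n_2,\qquad|\dot\gamma|\lesssim n_2^2,\qquad
 |K||\gamma|\lesssim\chi.
\end{equation}
Since $i\alpha k\gamma=h-r$, the unknowns $q_1=A(p_1+\gamma p_2)$ and
$q_2=Ap_2$ solve
\begin{align}\label{eq:q}
\begin{split}
 \dot q_1&=\big(\tfrac{\dot A}A-r-\nu|K|^2\big)q_1+i\alpha kq_2
      +\beta q_2+AF_1+\gamma AF_2,\\
 \dot q_2&=\big(\tfrac{\dot A}A+r-\kappa|K|^2\big)q_2+i\alpha kq_1+AF_2,
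\end{split}
\end{align}
where $\beta=\dot\gamma+(h+r)\gamma+(\nu-\kappa)|K|^2\gamma$.

We compute $\frac12\p_t|q|^2$. The two terms with $i\alpha k$ cancel. By
\eqref{eq:gamma} and $|r|\le|h|\le n_2$ we have
$|\beta|\lesssim n_2^2+\nu|K|\chi$, and so
\begin{equation}\label{eq:beta}
 |\beta q_1q_2|\le\tfrac14\nu|K|^2|q_1|^2+C(n_2^2+\nu\chi)|q|^2.
\end{equation}
For the diagonal terms, \eqref{eq:A} gives
\[
 \frac{\dot A}A=\kappa^{\frac13}
   -\frac1s\,\one_{\{\nu^{-1}<s<\kappa^{-1/3}\}}.
\]
We have $|r|\le\nu$ everywhere, $r\le0$ for $s\le0$, and $r\le1/s$ for
$s>0$. In particular $r\le\kappa^{1/3}$ for $s\ge\kappa^{-1/3}$. Therefore
\begin{equation}\label{eq:diag}
 \frac{\dot A}A-r\le2\nu^{\frac13},\qquad
 \frac{\dot A}A+r\le2\kappa^{\frac13}+\nu\chi.
\end{equation}
Combining \eqref{eq:beta} and \eqref{eq:diag} with \eqref{eq:rho}, we obtain
\begin{align}\label{eq:energy}
\begin{split}
 \tfrac12\p_t|q|^2&+\tfrac12|K|^2\big(\nu|q_1|^2+\kappa|q_2|^2\big)\\
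 &\le G|q|^2+|AF_1||q_1|+|AF_2|\big(|q_2|+|\gamma q_1|\big),
\end{split}
\end{align}
where $G=\rho_\nu+\rho_\kappa+C(n_2^2+\nu\chi)$ satisfies
$\int_0^\infty G\,dt\lesssim1$. For $k=0$, inequality \eqref{eq:energy}
follows directly from \eqref{eq:p}, with $q=p$ and $\gamma=G=0$.

For $T<\infty$ the quantity
$Y_T=\|\one_{[0,T]}q_1\|_\nu+\|\one_{[0,T]}q_2\|_\kappa$ is finite. We
multiply \eqref{eq:energy} by $\exp(-2\int_0^tG)$, which is comparable to
$1$, and integrate. Since $\|\gamma f\|_\kappa\lesssim\|f\|_\nu$ for every
$f$, this yields
\[
 Y_T^2\lesssim|q(0)|^2+\big(\|AF_1\|_\nu^*+\|AF_2\|_\kappa^*\big)Y_T.
\]
Letting $T\to\infty$ and using $|q(0)|\lesssim|Ap|(0)$, we obtain the
claimed bound for $\|q_1\|_\nu+\|q_2\|_\kappa$. Finally,
$Ap_1=q_1-\gamma q_2$, and \eqref{eq:gamma} together with
$\int\nu\chi\,dt\le2$ gives
$\|\gamma q_2\|_\nu\lesssim\|q_2\|_{L^\infty_t}$.
\end{proof}

\section{Sobolev Stability for the Nonlinear System}\label{sec:nonlin}

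We now state and prove the full result.

\begin{thm}\label{thm:comp}
Let $\alpha\ne0$ and $N>1$. There is $c_0=c_0(\alpha,N)>0$ with the
following property. Let $0<\kappa\le\nu\le1$ and
$L=\max(1,\nu\kappa^{-1/3})$, and let the divergence-free initial data
satisfy
\begin{equation}\label{eq:init}
 \|(v,b)_{in,\neq}\|_{H^N}\le\eps,\qquad
 \|(v,b)_{in,=}\|_{H^N}\le\tilde\eps,\qquad
 0<\eps\le\tilde\eps\le c_0L^{-1}\kappa^{\frac12}.
\end{equation}
Then \eqref{eq:vb} has a unique solution $(v,b)\in C([0,\infty);H^N)$. It
satisfies
\begin{align}
 \big\|e^{\kappa^{1/3}t}(v,b)_{\neq}\big\|_{L^\infty H^N}
 +\big\|e^{\kappa^{1/3}t}\nabla_t
   (\nu^{\frac12}v,\kappa^{\frac12}b)_{\neq}\big\|_{L^2H^N}
 &\lesssim L\eps,\label{eq:res1}\\
 \|(v,b)_=\|_{L^\infty H^N}
 +\big\|\p_y(\nu^{\frac12}v,\kappa^{\frac12}b)_=\big\|_{L^2H^N}
 &\lesssim\tilde\eps,\label{eq:res2}
\end{align}
as well as the enhanced dissipation estimate
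\begin{equation}\label{eq:res3}
 \nu^{\frac16}\big\|e^{\kappa^{1/3}t}v_{\neq}\big\|_{L^2H^N}
 +\kappa^{\frac16}\big\|e^{\kappa^{1/3}t}b_{\neq}\big\|_{L^2H^N}
 \lesssim L\eps.
\end{equation}
\end{thm}

Theorem \ref{thm:simp} is the case $\tilde\eps=\eps$. The hypotheses of
\cite[Theorem 3.1]{Kno24} are
$\eps\le c_0L^{-1}\nu^{1/12}\kappa^{1/2}$ and
$\eps\le\tilde\eps\le\nu^{-1/12}\eps$, and for nonzero data they imply
\eqref{eq:init}. Restricting the time norms in \eqref{eq:res1} and
\eqref{eq:res3} to $(t,\infty)$ puts the factor $e^{-\kappa^{1/3}t}$ on the
right-hand side, as in that theorem.

We take $\lambda=\tilde\eps/\eps$ in \eqref{eq:A} and define
\[
 [p](\zeta)=\|Ap_1(\cdot,\zeta)\|_\nu+\|Ap_2(\cdot,\zeta)\|_\kappa,\qquad
 \|p\|_X=\big\|\langle\zeta\rangle^N[p]\big\|_{L^2_\zeta}.
\]
Let $X$ be the Banach space of measurable functions $p$ with
$\|p\|_X<\infty$ which are continuous in $t$ for almost every $\zeta$ and
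satisfy $p(t,-\zeta)=\overline{p(t,\zeta)}$. Since $A\ge L^{-1}$, we have
$|p(t,\zeta)|\le L[p](\zeta)$. By dominated convergence, the fields $(v,b)$
associated with $p\in X$ belong to $C([0,\infty);H^N)$. For the same
reason, $F[p,\tilde p](t,\zeta)$ is continuous in $t$ for
$p,\tilde p\in X$.

\begin{prop}[Control of the nonlinearity]\label{prop:nl}
For $p,\tilde p\in X$ and every frequency $\zeta$,
\[
 \|AF_1[p,\tilde p]\|_\nu^*+\|AF_2[p,\tilde p]\|_\kappa^*
 \lesssim L\kappa^{-\frac12}\,\big([p]*[\tilde p]\big)(\zeta).
\]
\end{prop}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $p^{lin}$ solve \eqref{eq:p} with the given data and $F=0$. Let
$\mathcal B(p,\tilde p)$ solve \eqref{eq:p} with zero data and
$F=F[p,\tilde p]$. At $t=0$ we have $A\le\lambda$ for $k\ne0$ and $A=1$ for
$k=0$. As $\lambda\eps=\tilde\eps$, Proposition \ref{prop:lin} gives
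\[
 \|p^{lin}\|_X\le C_1\tilde\eps.
\]
Next,
$\langle\zeta\rangle^N\lesssim\langle\zeta'\rangle^N+\langle\zeta''\rangle^N$,
and $\|[p]\|_{L^1_\zeta}\lesssim\|p\|_X$ because $N>1$. Thus Propositions
\ref{prop:lin} and \ref{prop:nl} and Young's convolution inequality give
\[
 \|\mathcal B(p,\tilde p)\|_X\le
 C_2L\kappa^{-\frac12}\|p\|_X\|\tilde p\|_X.
\]
Choose $c_0=(8C_1C_2)^{-1}$. Then $p\mapsto p^{lin}+\mathcal B(p,p)$ maps
the ball $\|p\|_X\le2C_1\tilde\eps$ into itself, with Lipschitz constant at
most $4C_1C_2c_0=\frac12$. Its fixed point yields a global solution of
\eqref{eq:vb}.

We have $A=1$ for $k=0$, and
$e^{\kappa^{1/3}t}\le L(\eps/\tilde\eps)A$ for $k\ne0$. Hence
$\|p\|_X\le2C_1\tilde\eps$ implies \eqref{eq:res2} and \eqref{eq:res1}.
Applying \eqref{eq:enh} to $Ap_1$ with $\sigma=\nu$ and to $Ap_2$ with
$\sigma=\kappa$ gives \eqref{eq:res3}.

For uniqueness, let $z$ be the difference of two solutions in
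$C([0,T];H^N)$ with the same data. Both solutions are bounded in
$L^\infty\cap H^1$. With the nonlinearity in divergence form, the $L^2$
energy estimate reads
\[
 \tfrac12\p_t\|z\|_{L^2}^2+\kappa\|\nabla_tz\|_{L^2}^2
 \le\|z\|_{L^2}^2+M\|z\|_{L^2}\|\nabla_tz\|_{L^2},
\]
where $M$ depends on their $L^\infty$ norms. Young's inequality and
Gronwall's lemma give $z=0$.
\end{proof}

It remains to prove Proposition \ref{prop:nl}.

\subsection{Interaction of three modes}
Fix $\zeta=\zeta'+\zeta''$, where any of $k,k',k''$ may vanish, and put
$\Gamma=|n'\cdot K''|$. Since $K=K'+K''$ and $n'\cdot K'=0$, we also have
$\Gamma=|n'\cdot K|$. Therefore
\begin{equation}\label{eq:Gamma}
 \Gamma\le|k''|+n_2'|K''|,\qquad \Gamma\le\min(|K|,|K''|).
\end{equation}

\begin{lemma}\label{lem:tri}
Let $\sigma,\sigma',\sigma''\in\{\nu,\kappa\}$, with at least one of them
equal to $\nu$. For functions $\phi,f,g$ of time,
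\[
 \int_0^\infty m'm''\,\Gamma\,|\phi fg|\,dt\lesssim
 L\kappa^{-\frac12}\|\phi\|_\sigma\|f\|_{\sigma'}\|g\|_{\sigma''},
\]
where the three norms are taken at $\zeta$, $\zeta'$ and $\zeta''$
respectively.
\end{lemma}

\begin{proof}
We may assume that the three norms equal $1$. By \eqref{eq:A} we have
$m'\le1+\nu|K'|$ and $m''\le L$. It thus suffices to bound the two
integrals
\[
 I_1=\int_0^\infty\Gamma|\phi fg|\,dt,\qquad
 I_2=\nu\int_0^\infty|K'|\,\Gamma|\phi fg|\,dt
\]
by $C\kappa^{-1/2}$.

For $I_1$ we use the first bound in \eqref{eq:Gamma} and
$|k''|\le|k''|^{1/2}(|k|^{1/2}+|k'|^{1/2})$. H\"older's inequality and
\eqref{eq:half} give
\begin{align*}
 I_1&\le|k''|^{\frac12}\|g\|_{L^2_t}
   \Big(|k|^{\frac12}\|\phi\|_{L^2_t}\|f\|_{L^\infty_t}
   +|k'|^{\frac12}\|f\|_{L^2_t}\|\phi\|_{L^\infty_t}\Big)\\
 &\quad+\|\phi\|_{L^\infty_t}\|n_2'f\|_{L^2_t}\big\||K''|g\big\|_{L^2_t}\\
 &\lesssim\kappa^{-\frac14}\kappa^{-\frac14}+\kappa^{-\frac12}.
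\end{align*}
For $I_2$ we use the second bound in \eqref{eq:Gamma}. We place $|K'|f$ in
$L^2_t$, one of $|K|\phi$ and $|K''|g$ in $L^2_t$, and the remaining
function in $L^\infty_t$. The better of the two choices gives
\[
 I_2\le\nu\big(\sigma'\max(\sigma,\sigma'')\big)^{-\frac12}
 \le\nu(\nu\kappa)^{-\frac12}\le\kappa^{-\frac12},
\]
because one of $\sigma,\sigma',\sigma''$ equals $\nu$.
\end{proof}

\subsection{Summation over frequencies}

\begin{proof}[Proof of Proposition \ref{prop:nl}]
The product $mA$ equals $1$ for $k=0$ and $\lambda e^{\kappa^{1/3}t}\ge1$
otherwise. If $k\ne0$, then $k'\ne0$ or $k''\ne0$. In all cases it follows
that
\[
 A\le mA\le(m'A')(m''A'').
\]
Together with \eqref{eq:F} and $|n\cdot n''|\le1$, this yields
\[
 |AQ(f,g)|(t,\zeta)\le\int m'm''\,\Gamma\,
 |Af|(t,\zeta')\,|Ag|(t,\zeta'')\,d\zeta'.
\]
We multiply by $|\phi(t)|$, where $\|\phi\|_\sigma\le1$, and integrate in
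time. For $\sigma,\sigma',\sigma''$ as in Lemma \ref{lem:tri}, that lemma
and Tonelli's theorem give
\[
 \|AQ(f,g)(\cdot,\zeta)\|_\sigma^*\lesssim L\kappa^{-\frac12}
 \int\|Af(\cdot,\zeta')\|_{\sigma'}\|Ag(\cdot,\zeta'')\|_{\sigma''}\,d\zeta'.
\]
The four terms of \eqref{eq:F}, in the order in which they appear there,
require
\[
 (\sigma,\sigma',\sigma'')=(\nu,\kappa,\kappa),\quad(\nu,\nu,\nu),\quad
 (\kappa,\kappa,\nu),\quad(\kappa,\nu,\kappa).
\]
Each triple contains $\nu$. This proves the proposition and completes the
proof of Theorem \ref{thm:comp}.
\end{proof}

\end{document}
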